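\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\LIM}{LIM}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}

\title{On the speed of pairwise stationary sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carrasco, Lessa and Paquette expressed the speed of a random sequence in a metric space through a random horofunction, assuming that the whole array of mutual distances is stationary. We obtain their formula, and their law of large numbers in $L^1$, assuming only that the distribution of $d(x_m,x_n)$ is a function of $n-m$. We then show that no finite order of stationarity gives almost sure convergence, even on $\Z$. In particular, under the original postulates of Hammersley and Welsh the subadditive ergodic theorem holds in mean and fails pointwise. We give applications to geodesic tracking, matrix products and non-expanding maps.

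\medskip\noindent{\bf AMS2020:} 37A30, 60F15, 60F25, 60G10, 37H15.
\end{abstract}

\section{Introduction}

Karlsson and Ledrappier \cite{KL}, extending results of Kaimanovich \cite{Kai} and of Karlsson and Margulis \cite{KM}, showed that a stationary product of isometries escapes in the direction of a horofunction. Gou\"ezel and Karlsson \cite{GK} replaced isometries by non-expanding maps. Carrasco, Lessa and Paquette \cite{CLP} dispensed with the maps, and added an integral formula for the speed. All these results assume that the joint distribution of infinitely many variables is shift invariant. In this article we ask how much of that assumption is needed.

Let $(M,d)$ be a complete separable metric space with a base point $o$. A \emph{horofunction} is an element of $\widehat M$, the closure under pointwise convergence of the functions $\xi_x(y)=d(x,o)-d(x,y)$. We say that a random sequence $(x_n)_{n\in\Z}$ in $M$ is \emph{distance stationary of order $k$} if, for all $n_1,\dots,n_k$, the distribution of
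\[\big(d(x_{n_i+m},x_{n_j+m})\big)_{1\le i,j\le k}\]
does not depend on $m$. The sequences of \cite{CLP} are those which have this property for every $k$. Order $2$ means only that the distribution of $d(x_m,x_n)$ is a function of $n-m$, and we call such sequences \emph{pairwise stationary}. Neither Birkhoff's nor Kingman's theorem applies to them.

\begin{theoremalph}[see Theorem \ref{main}]\label{A}
Let $(x_n)$ be pairwise stationary with $\E\, d(x_0,x_1)<\infty$. Then $d(x_0,x_n)/n$ converges in $L^1$ to a random variable $\ell$, and there is a random horofunction $\xi$ such that
\[\ell=\E\big(\xi(x_0)-\xi(x_1)\mid\ell\big)\qquad\text{and}\qquad -\frac{\xi(x_n)}n\to\ell\ \text{ in }L^1\text{ as }n\to\pm\infty.\]
These limits are also almost sure if the distribution of the row $(d(x_m,x_{m+n}))_{n\ge0}$ does not depend on $m$.
\end{theoremalph}

This contains \cite[Theorem A]{CLP}; the sign of the limit is changed by reversing time. As there, $\xi$ is a function of the past and of one auxiliary uniform variable. The condition on rows is one of the two stationarity conditions of Liggett \cite{Lig}.

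One would like to have almost sure convergence with no condition on rows, or at least from stationarity of some large finite order. There is a precedent: Narayanan \cite{Nar} showed that Kolmogorov's maximal inequality holds, up to a constant, under $4$-wise independence, although it fails under $3$-wise independence. Most of this article is devoted to proving that for stationarity there is no such threshold.

\begin{theoremalph}[see Theorem \ref{counter}]\label{B}
For every $k$ there is a random sequence in $\Z$ with steps in $\{0,1\}$, distance stationary of order $k$, such that $x_n/n\to1/2$ in $L^1$ while
\[\liminf_{n\to+\infty}x_n/n=0\quad\text{almost surely}.\]
Almost surely, $\xi(x_n)/n$ diverges for every horofunction $\xi$.
\end{theoremalph}

Thus the formula and the mean law need only pairs of points, while the almost sure law cannot be deduced from configurations of any bounded size. The closest result to Theorem \ref{B} that we know is the failure of the strong law for wide sense stationary sequences, see Gaposhkin \cite{Gap}. There only means and covariances have to be shift invariant. Here the exact joint distribution of any prescribed number of sums over intervals, of arbitrary lengths, is invariant. Our example is obtained by duality and is not explicit.

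In Section \ref{sec:sub} we consider subadditive processes. Hammersley and Welsh \cite{HW} defined them using pairwise stationarity. Kingman \cite{Kin} proved his theorem under joint stationarity, and the choice of postulates is discussed in \cite{Ham}. We have not found the following in the literature.

\begin{theoremalph}[see Theorem \ref{hw}]
A non-negative integrable subadditive process in the sense of Hammersley and Welsh satisfies the ergodic theorem in $L^1$, but need not satisfy it almost surely.
\end{theoremalph}

In Section \ref{sec:products} we deduce mean versions of geodesic tracking, of Oseledets' theorem and of the theorem of Gou\"ezel and Karlsson. The proofs of Theorems \ref{A} and \ref{B} are left to Sections \ref{sec:formula} and \ref{sec:counter}.

\section{Application to subadditive processes}\label{sec:sub}

A \emph{Hammersley--Welsh process} is a family $(X_{m,n})_{0\le m<n}$ of non-negative integrable random variables such that $X_{l,n}\le X_{l,m}+X_{m,n}$ and the distribution of $X_{m,n}$ depends only on $n-m$.

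\begin{theorem}[Ergodic theorem under the Hammersley--Welsh postulates]\label{hw}
For every Hammersley--Welsh process $X_{0,n}/n$ converges in $L^1$. For every $k$ there is one for which $X_{0,n}/n$ diverges almost surely, although it is additive, $X_{m,m+1}\in\{0,1\}$, and the joint distribution of any $k$ of its variables is shift invariant.
\end{theorem}
\begin{proof}
The first claim is Lemma \ref{mean} below. For the second take $X_{m,n}=x_n-x_m$, where $(x_n)$ is given by Theorem \ref{counter} for the order $2k$.
\end{proof}

\section{Application to random products}\label{sec:products}

\subsection{Geodesic tracking and Lyapunov exponents}

\begin{theorem}[Geodesic tracking in mean]\label{tracking}
Let $(x_n)$ be pairwise stationary in a proper CAT(0) space, with $\E\,d(x_0,x_1)<\infty$ and speed $\ell$. There is a random geodesic ray $\gamma$ starting at $x_0$ (the constant path when $\ell=0$) such that $d(x_n,\gamma(\ell n))/n\to0$ in $L^1$.
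\end{theorem}
\begin{proof}
Theorem \ref{main}, applied to $(x_{-n})$, gives $\xi$ with $(\xi(x_n)-\xi(x_0))/n\to\ell$ in $L^1$. On $\{\ell>0\}$ this function is unbounded above. Up to sign and a constant it is therefore the Busemann function of a ray $\gamma$ from $x_0$, see \cite[II.8]{BH}. The function $t\mapsto d(x,\gamma(t))^2-t^2$ is convex and its slope at infinity is $-2(\xi(x)-\xi(x_0))$. Hence
\[d(x_n,\gamma(\ell n))^2\le d(x_0,x_n)^2+\ell^2n^2-2\ell n\,(\xi(x_n)-\xi(x_0)).\]
This gives convergence in probability, and the bound $d(x_0,x_n)/n+\ell$ gives uniform integrability.
\end{proof}

\begin{corollary}
Let $(A_n)_{n\in\Z}$ be random matrices in $\mathrm{GL}(p,\R)$ with $\E\log^+|A_1^{\pm1}|<\infty$. Suppose that for each $n$ the distribution of the vector of singular values of $A_{m+n}\cdots A_{m+1}$ does not depend on $m$. Then $\frac1{2n}\log(Q_n^TQ_n)$ converges in $L^1$, where $Q_n=A_n\cdots A_1$.
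\end{corollary}
\begin{proof}
Extend $Q_n$ to $n\in\Z$ by $Q_0=\mathrm{Id}$ and $Q_n=A_nQ_{n-1}$. The sequence $Q_n^TQ_n$ is pairwise stationary in the symmetric space of positive definite matrices. There the rays from $\mathrm{Id}$ have the form $\exp(tY)$ and $\log$ is $1$-Lipschitz, so we conclude from Theorem \ref{tracking} as in \cite{Kai}.
\end{proof}

\subsection{Non-expanding maps}

\begin{theorem}[Law of large numbers in mean]
Let $f_1,f_2,\dots$ be random $1$-Lipschitz maps of $M$ such that the points $f_{m+1}\cdots f_n(o)$ are measurable. Suppose $X_{m,n}=d(o,f_{m+1}\cdots f_n(o))$ is integrable and its distribution depends only on $n-m$. Put $x_n=f_1\cdots f_n(o)$. Then there is a random horofunction $\xi$ such that $\xi(x_n)/n$ and $d(o,x_n)/n$ converge in $L^1$ to the same limit.
\end{theorem}
\begin{proof}
By Lemma \ref{mean}, $X_{0,n}/n$ converges in $L^1$ to some $\ell$. Let $a_n=\E X_{0,n}$, and let $\xi$ be given by Lemma \ref{limit} for $y_i=x_i$. For $i>n$ we have $d(x_n,x_i)\le X_{n,i}$, so $\E\,\xi_{x_i}(x_n)\ge a_i-a_{i-n}$. The right hand side has Ces\`aro limit $n\E\ell$. Thus $X_{0,n}-\xi(x_n)$ is non-negative and has mean at most $a_n-n\E\ell=o(n)$.
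\end{proof}

\section{Proof of the formula for speed}\label{sec:formula}

\subsection{Preliminaries}

\subsubsection{Existence of the speed}

Adding a time coordinate makes the problem strictly convex. One can then use a norming functional, as in the mean ergodic theorem of Kohlberg and Neyman \cite{KN}; see also \cite{DK}.

\begin{lemma}\label{mean}
If $(X_{m,n})$ is a Hammersley--Welsh process then $X_{0,n}/n$ converges in $L^1$.
\end{lemma}
\begin{proof}
Let $V_{m,n}=(n-m,X_{m,n})\in\R^2$, $U_n=V_{0,n}/|V_{0,n}|$ and $b_n=\E|V_{0,n}|$. The sequence $b_n$ is subadditive, so $b_n/n$ has a limit $\beta$. As $U_i$ has non-negative coordinates, for $i>n$
\[|V_{0,i}|\le\langle U_i,V_{0,n}\rangle+|V_{n,i}|,\qquad\text{so}\qquad\E\langle U_i,V_{0,n}\rangle\ge b_i-b_{i-n}.\]
Let $U$ be a weak-$*$ limit point in $L^\infty$ of the Ces\`aro means of $(U_i)$. Then $|U|\le1$ and $\E\langle U,V_{0,n}\rangle\ge n\beta$ for every $n$. Since $|V_{0,n}|\ge n$,
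\[\E|U_n-U|^2\le2\,\E\big(1-\langle U,U_n\rangle\big)\le\frac2n\E\big(|V_{0,n}|-\langle U,V_{0,n}\rangle\big)\le2\Big(\frac{b_n}n-\beta\Big)\to0.\]
So $X_{0,n}/n$ converges in probability in $[0,\infty]$. It is uniformly integrable, being bounded by an average of variables distributed as $X_{0,1}$.
\end{proof}

\subsubsection{Limits of horofunctions}

The space $\widehat M$ is compact and metrizable, and its elements are $1$-Lipschitz. The following construction is taken from \cite{CLP}.

\begin{lemma}\label{limit}
Let $y_1,y_2,\dots$ be random points measurable for a $\sigma$-algebra $\mathcal F$, and let $u$ be uniform on $[0,1]$ and independent of $\mathcal F$. There is a random horofunction $\xi$, measurable for $\sigma(u,y_1,y_2,\dots)$, with the following property. For every $\mathcal F$-measurable random continuous function $\Psi$ on $\widehat M$ with $\E\sup|\Psi|<\infty$, the number $\E\Psi(\xi)$ lies between the lower and upper limits of $\frac1n\sum_{i\le n}\E\Psi(\xi_{y_i})$.
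\end{lemma}
\begin{proof}
By Koml\'os' theorem, any sequence of random probabilities on a compact metric space has a deterministic subsequence whose Ces\`aro means converge almost surely \cite[Section 6]{CLP}. Apply this to $\frac1n\sum_{i\le n}\delta_{\xi_{y_i}}$, and use $u$ to sample $\xi$ from the limit. The claim follows by dominated convergence.
\end{proof}

\subsection{Furstenberg type formula for speed}

\begin{theorem}[Formula for pairwise stationary sequences]\label{main}
Let $(x_n)_{n\in\Z}$ be pairwise stationary with $\E\,d(x_0,x_1)<\infty$, and let $u$ be an independent uniform variable on $[0,1]$. There are an integrable $\ell\ge0$ and a random horofunction $\xi$, both measurable for $\sigma(u,x_0,x_{-1},\dots)$, such that:
\begin{enumerate}
\item $\E(\xi(x_m)-\xi(x_{m+1})\mid\ell)=\ell$ for every $m\in\Z$.
\item As $n\to+\infty$, both $d(x_m,x_{m+n})/n$ and $(\xi(x_m)-\xi(x_{m+n}))/n$ converge to $\ell$ in $L^1$, uniformly in $m\in\Z$.
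\item If the distribution of $(d(x_m,x_{m+n}))_{n\ge0}$ does not depend on $m$, then $(\xi(x_n)-\xi(x_{n+1}))_{n\in\Z}$ is stationary with Birkhoff limit $\ell$, and $d(x_0,x_n)/n\to\ell$ almost surely.
\end{enumerate}
\end{theorem}

In Theorem \ref{A} we have normalized $\xi$ by $\xi(x_0)=0$, which is automatic if $x_0=o$.

\begin{proof}
Let $\ell$ be the $L^1$ limit of $d(x_0,x_{-n})/n$ given by Lemma \ref{mean}, and let $\xi$ be given by Lemma \ref{limit} for $y_i=x_{-i}$.

Take $g$ continuous with compact support in $[0,\infty)$. Put $G(a)=\int_0^ag$, $\Phi(t,r)=tG(r/t)$ and $c_n=\E\Phi(n,d(x_0,x_n))$, so that $c_n/n\to\E G(\ell)$. The gradient of $\Phi$ is $(G(a)-ag(a),g(a))$, a bounded continuous function of $a=r/t$. Fix $m$ and let
\[\Delta_i=d(x_{-i},x_{m+1})-d(x_{-i},x_m)=\xi_{x_{-i}}(x_m)-\xi_{x_{-i}}(x_{m+1}).\]
On the segment from $(i+m,d(x_{-i},x_m))$ to $(i+m+1,d(x_{-i},x_{m+1}))$ the supremum of $|r/t-\ell|$ tends to $0$ in probability as $i\to\infty$. Since $|\Delta_i|\le d(x_m,x_{m+1})$, pairwise stationarity and dominated convergence give
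\[c_{i+m+1}-c_{i+m}=\E G(\ell)+\E\big(g(\ell)(\Delta_i-\ell)\big)+o(1).\]
The left hand side has Ces\`aro limit $\E G(\ell)$. So $\E\big(g(\ell)(\xi(x_m)-\xi(x_{m+1})-\ell)\big)=0$ by Lemma \ref{limit}. As $g$ is arbitrary this proves 1.

Let $A=d(x_m,x_{m+n})/n$ and $B=(\xi(x_m)-\xi(x_{m+n}))/n$. Then $A\ge B$, so $\E(A\mid\ell)\ge\ell$. With $\varphi(a)=\sqrt{1+a^2}$ we obtain
\[\E\big(\varphi(A)-\varphi(\ell)-\varphi'(\ell)(A-\ell)\big)\le\E\varphi(A)-\E\varphi(\ell).\]
Since $A$ is distributed as $d(x_0,x_{-n})/n$, the right hand side does not depend on $m$ and tends to $0$. By strict convexity $A\to\ell$ in probability uniformly in $m$, and by uniform integrability the same holds in $L^1$. Finally $\E|A-B|=\E A-\E\ell\to0$. This proves 2.

Under the hypothesis of 3, for $i+m\ge0$ the distribution of the increments of $\xi_{x_{-i}}$ along $x_m,\dots,x_{m+p}$ depends only on $i+m$. Evaluate a bounded continuous function on these increments for $m$ and for $m+1$, and subtract. The expectations telescope in $i$, so by Lemma \ref{limit} the increments of $\xi$ are stationary. Their Birkhoff limit is $\ell$ by 2.

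The averages over $1\le i\le j$ of the distributions of $(d(x_{m+i},x_{n+i}))_{m,n}$ are tight. Any limit point is the distribution of a stationary subadditive array whose row $0$ is distributed as $(d(x_0,x_n))_{n\ge0}$. By Kingman's theorem $d(x_0,x_n)/n$ converges almost surely.
\end{proof}

\begin{remark}
It is not enough that the mean of $d(x_m,x_n)$ depend only on $n-m$. Cut $\Z$ into blocks of factorially growing lengths, and on each block let all the steps be $0$, or all be $2$, according to independent fair coins. Then $\E|x_n-x_m|=|n-m|$, but $|x_n-x_0|/n$ does not converge in probability.
\end{remark}

\section{Failure of almost sure convergence}\label{sec:counter}

\subsection{Statement and reduction}

Fix $k\ge2$ throughout this section.

\begin{theorem}[No finite order of stationarity is sufficient]\label{counter}
There is a random sequence $(x_n)_{n\in\Z}$ in $\Z$, distance stationary of order $k$, with $x_0=0$ and $x_{n+1}-x_n\in\{0,1\}$, such that as $n\to+\infty$ one has $x_n/n\to1/2$ in $L^1$ and $\liminf x_n/n=0$ almost surely. Almost surely $\xi(x_n)/n$ diverges for every $\xi\in\widehat\Z$.
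\end{theorem}

Let $\Omega$ be the space of non-decreasing $1$-Lipschitz functions $S:\R\to\R$ with $S(0)=0$. A probability $\pi$ on $\Omega$ is \emph{stationary} if it is invariant under all the maps $S\mapsto S(t+\cdot)-S(t)$. Then $\int S(t)\,d\pi$ is linear in $t$, and we call its coefficient the \emph{mean slope}.

For a finite signed measure $\sigma$ on a space of real functions, let $[\sigma]$ be the family of its images under $S\mapsto(S(t_1),\dots,S(t_k))$. It belongs to the vector space $\V$ of all families, indexed by $\R^k$, of finite signed measures on $\R^k$. Let
\[E_\delta=\{S\in\Omega:S(t)>(1-2\delta)t\text{ for some }t\ge1/\delta\}.\]

\begin{proposition}\label{gadget}
For every $0<\delta<1/4$ there are probabilities $\rho,\pi$ on $\Omega$ such that $\pi$ is stationary with mean slope at most $2\delta$, $[\rho]=[\pi]$, and $\rho(E_\delta)\ge1/16$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{counter}]
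Let $S_1,S_2,\dots$ be independent, with the distributions $\rho$ given by $\delta_j=2^{-j-3}$, and let $Y_j(t)=t-S_j(t)$. The compositions $Y_1\circ\dots\circ Y_j$ converge, monotonically at each point, to some $X\in\Omega$.

Each $Y=Y_j$ has the property that the distribution of $(Y(t+t_i)-Y(t))_{i\le k}$ does not depend on $t$. This property passes to independent compositions, by conditioning on the inner function, and to limits. So $X$ has it. Mean slopes multiply, so $\E X(1)\ge3/4$. Moreover $X\le Y_j$ on $[0,\infty)$, and almost surely $S_j\in E_{\delta_j}$ infinitely often. Hence $\liminf X(n)/n=0$ almost surely.

By Theorem \ref{main} there is $\ell$ with $\E\ell\ge3/4$ such that $(X(m+n)-X(m))/n\to\ell$ in $L^1$ for all $m\in\Z$. Letting $t_k\to\infty$, we see that the joint distribution of $\ell$ and $(X(m+t_i)-X(m))_{i<k}$ does not depend on $m$. Condition on $\ell\ge1/2$ and put
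\[x_n=\lfloor X(n)/(2\ell)+u\rfloor,\]
with $u$ independent and uniform on $[0,1)$. Given $X$, the fractional part of $X(m)/(2\ell)+u$ is uniform for every $m$. So $(x_n)$ is distance stationary of order $k$, and it has the stated steps and limits. Along a subsequence $x_n/n\to1/2$ almost surely. Every horofunction of $\Z$ satisfies $|\xi(x)|=|x|+O(1)$, which gives the last claim.
\end{proof}

It remains to prove Proposition \ref{gadget}, and we fix $\delta$. We will build a stationary function whose slopes, as one zooms in on the origin, follow a random walk on a cycle of length $N$ for about $N^2$ steps. Its values at $k$ points depend on only $k$ of these steps, and the scales will be chosen so as to hide how many steps lie in between. We will then show that such observations cannot detect a straight run to the opposite side of the cycle and back.

Three of the tools are familiar ones: the realization of a martingale by nested sawtooth functions, iterated ultrafilter limits as a substitute for Ramsey's theorem, and the duality between matching marginals and low degree polynomials (see for example \cite{BIVW}).

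\subsection{Nested sawtooth functions}

\subsubsection{The martingale}

Let $N$ be a large multiple of $4$, let $q=16/(\delta N^2)\le1/2$, and let $R=3k$. Consider the Markov chain $p$ with states $(z,j)\in\Z/N\Z\times\{0,\dots,R\}$ and two absorbing states $\mathbf0,\mathbf1$. We call $j$ the \emph{clock}. If $j<R$ the chain moves from $(z,j)$ to $(z,j+1)$. From $(z,R)$ it moves to each of $(z\pm1,0)$ with probability $(1-q)/2$. With the remaining probability $q$ it is absorbed, at $\mathbf1$ if $\dist(z,0)>N/4$ and at $\mathbf0$ otherwise.

Let $y(s)$ be the probability of absorption at $\mathbf1$ starting from $s$. Then $y(s)=\sum_{s'}p(s,s')y(s')$, and $0<y(z,j)<1$. By Chebyshev's inequality the displacement at absorption is at least $N/4$ with probability at most $16/(qN^2)$. Therefore
\begin{equation}\label{values}
y(0,0)\le\delta,\qquad y(N/2,0)\ge1-\delta.
\end{equation}

\subsubsection{One generation}

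A \emph{profile of slope $y$} is a bounded $f:\R\to\R$ such that $S(t)=yt+f(t)-f(0)$ belongs to $\Omega$. A distribution on profiles is \emph{stationary} if it is translation invariant. It then induces a stationary probability on $\Omega$ of mean slope $y$.

For an interval $I$ define on $I$
\[f^I=\max(-c,\min(f,c)),\qquad c(t)=\min(y,1-y)\dist(t,\partial I),\]
and put $f^\R=f$. The function $f^I$ vanishes at the ends of $I$ and, like $f$, has slopes in $[-y,1-y]$.

A \emph{scale} is an integer $H\ge H_*$, where $H_*$ is large in terms of $k,\delta,N$. For a non-absorbing state $s$, an \emph{environment} for $(s,H)$ is a family $\Gamma=(\Gamma_{s'})$ indexed by the successors of $s$, where $\Gamma_{s'}$ is a stationary distribution on profiles of slope $y(s')$ bounded by $H^{1/3}$.

Given these data, cut $[0,H)$ into half-open intervals, called \emph{pieces}, one of \emph{type} $s'$ and length $p(s,s')H$ for each successor $s'$. Extend periodically, and translate by a uniform $\phi\in[0,H)$. Let $g$ be the continuous function with $g(\phi)=0$ and slope $y(s')-y(s)$ on pieces of type $s'$. It is $H$-periodic. On each piece $I$ set
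\[f=Z+g+(f_I)^I,\]
where $f_I$ has distribution $\Gamma_{s'}$ if $I$ has type $s'$, the constant $Z$ is uniform on $[-H^2,H^2]$ and common to all pieces, and all choices are independent. Then $f$ is a stationary profile of slope $y(s)$, with $|f-Z|\le H$ and $|f|\le2H^2$. We denote its distribution by $\T_{s,H}(\Gamma)$.

\subsubsection{Prescribing the pieces at the origin}

Take a path $s_0=(0,0),s_1,\dots,s_r$ of non-absorbing states, scales $H_0,\dots,H_{r-1}$ with $H_i\ge H_{i+1}^{10}$, and environments $\Gamma^i$ for $(s_i,H_i)$. Put $f_r=0$. For $i=r-1,\dots,0$ construct $f_i$ as in $\T_{s_i,H_i}(\Gamma^i)$, with three changes:
\begin{enumerate}[(a)]
\item The translation $\phi_i$ is conditioned so that the piece $I_{i+1}$ containing $0$ has type $s_{i+1}$ and contains $[-\sqrt{H_i},\sqrt{H_i}]$.
\item The profile used on $I_{i+1}$ is $f_{i+1}$.
\item The constant $Z$ is conditioned so that $O_i=f_i(0)$ satisfies $|O_i|\le H_i^2-H_i$.
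\end{enumerate}
Whatever the other choices made for $f_i$, the event in (c) has probability $1-1/H_i$, and on it $O_i$ is uniform. So the $\phi_i$, the $O_i$ and the samples from the environments can be drawn independently. Let $\mu$ be the distribution of the function $S\in\Omega$ induced by $f_0$. By construction,
\begin{equation}\label{dom}
\Gamma^i_{s_{i+1}}\ge c\Law(f_{i+1})\ \Longrightarrow\ \T_{s_i,H_i}(\Gamma^i)\ge c\,p(s_i,s_{i+1})(1-\epsilon_i)\Law(f_i),
\end{equation}
with $\epsilon_i=9/\sqrt{H_i}$. For $H_*$ large, $\prod(1-\epsilon_i)\ge1/2$.

Set $I_0=\R$, $I_{r+1}=\emptyset$ and $O_r=0$. For $i<r$ we have $I_{i+1}\subset[-H_i,H_i]\subset I_i$, and $f_i^{I_i}=f_i$ on $[-H_i,H_i]$ if $H_*$ is large. By induction on $i$,
\begin{equation}\label{S}
S(t)=y(s_i)t+f_i^{I_i}(t)-O_i\qquad(t\in I_i).
\end{equation}
If $g_i$ is the sawtooth used for $f_i$, then on any of its pieces $I\ne I_{i+1}$
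\begin{equation}\label{f}
f_i(t)=O_i-O_{i+1}+g_i(t)-g_i(0)+(f_I)^I(t).
\end{equation}
So on $I_i\setminus I_{i+1}$ the function $S$ involves only the indices $i-1,i,i+1$. This is the purpose of the constants $Z$.

For $i\ge1$, at the right end $t\ge\sqrt{H_{i-1}}$ of $I_i$ we have $S(t)\ge y(s_i)t-H_{i-1}^{1/3}$. By \eqref{values}, for $H_*$ large,
\begin{equation}\label{exc}
\mu(E_\delta)=1\quad\text{if the path visits }(N/2,0).
\end{equation}

\subsubsection{Dependence on the environments}

For $v\in\V$ let $\|v\|$ be the infimum of the $c$ such that $v=[\sigma]$ and $|\sigma|\le c\pi$, for some signed measure $\sigma$ and some stationary probability $\pi$ on $\Omega$. This is a seminorm on the subspace $\V_0$ where it is finite. A linear functional $\Lambda:\V\to\R$ is \emph{admissible} if $|\Lambda(v)|\le\|v\|$ on $\V_0$.

Two possible values $\Theta,\Theta'$ of an entry $\Gamma^i_{s'}$ are \emph{$\epsilon$-close} if $[\Theta]-[\Theta']=\epsilon'([\Xi]-[\Xi'])$ for some $0\le\epsilon'\le\epsilon$ and two other possible values $\Xi,\Xi'$ of that entry.

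\begin{lemma}\label{lip}
Let $\Lambda$ be admissible. Replacing one entry $\Gamma^i_{s'}$ by an $\epsilon$-close one changes $\Lambda[\mu]$ by at most $C\epsilon$, where $C$ depends only on $k$ and $r$.
\end{lemma}
\begin{proof}
By \eqref{S} and \eqref{f}, given the $\phi_i$ and $O_i$, the value $S(t)$ is a function of the value at $t$ of at most one sample from the environments. So $[\mu]$ depends on the entries only through the $[\Gamma^i_{s'}]$. Also, if the entries are affine functions of a parameter $\theta$, then $[\mu]$ is a polynomial in $\theta$ of degree at most $k$.

We first show that $|\Lambda[\mu]|\le C$ for all environments. Define $\Pi^r=\delta_0$ and proceed downwards in $i$. Let $\Gamma^i(\theta)$ be $\Gamma^i$ with its entry at $s_{i+1}$ replaced by $(1-\theta)\Gamma^i_{s_{i+1}}+\theta\Pi^{i+1}$. Let $\Pi^i$ be the average of $\T_{s_i,H_i}(\Gamma^i(\theta))$ over $\theta=j/(k+1)$, $1\le j\le k+1$. For these $k+1$ values of $\theta$, \eqref{dom} shows that the measure $\mu_\theta$ built from the $\Gamma^i(\theta)$ is at most a constant times the stationary probability induced by $\Pi^0$. So $\Lambda[\mu_\theta]$ is bounded at these values, and by interpolation it is bounded at $\theta=0$.

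Now let $\theta=\epsilon'/(1+\epsilon')$. The entries $(1-\theta)\Theta+\theta\Xi'$ and $(1-\theta)\Theta'+\theta\Xi$ give the same $[\mu]$. A polynomial of degree at most $k$ bounded by $C$ on $[0,1]$ is $2k^2C$-Lipschitz there, by Markov's inequality. The lemma follows.
\end{proof}

\subsection{A tree of scales}

\subsubsection{The stationary measure}

Let $D$ be a large even integer and call $1,\dots,D$ \emph{colors}. Order the strings of fewer than $D$ colors totally, by setting $v'\prec v$ if $v$ is a proper prefix of $v'$, or if $v'$ has the smaller color at the first place where they differ. Choose scales $H_v$ with $H_v\ge H_{v'}^{10}$ whenever $v'\prec v$.

For $|v|+h\le D$ define $\Theta^h_{s,v}=\delta_0$ if $h=0$ or $s$ is absorbing, and otherwise
\[\Theta^h_{s,v}=q_s\delta_0+(1-q_s)\,\T_{s,H_v}\Big(\Big(\frac1D\sum_{c=1}^D\Theta^{h-1}_{s',vc}\Big)_{s'}\Big),\]
where $q_s=q$ if $s$ has clock $R$, and $q_s=0$ if not. In other words, $\R$ is the piece of generation $0$, and each later piece draws a color which selects the scale of its subdivision. A piece with clock $R$ also tosses a coin, and with probability $q$ it is \emph{frozen}, meaning that its profile is $0$.

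Let $\pi$ be the stationary probability on $\Omega$ induced by $\Theta^D_{(0,0),\emptyset}$. Its mean slope is at most $\delta$. The next lemma shows that the number of remaining generations is almost invisible.

\begin{lemma}\label{trunc}
If $h,h'\ge kL(R+1)$, then $[\Theta^h_{s,v}]-[\Theta^{h'}_{s,v}]=\epsilon([\Xi]-[\Xi'])$, where $0\le\epsilon\le C_k(1-q)^L$ and $\Xi,\Xi'$ are stationary distributions on profiles of slope $y(s)$ bounded by $2H_v^2$.
\end{lemma}
\begin{proof}
Draw all the colors, translations and constants first, as if no piece were frozen, and toss the coins afterwards. Divide the first $kL(R+1)$ generations into consecutive blocks $J_1,\dots,J_k$ of equal length. In each block coins are tossed in $L$ generations. For $A\subset\{1,\dots,k\}$ change the rule as follows: for $a\in A$, each piece in the first generation of $J_a$ tosses one list of $L$ coins, which is used by it and by all of its descendants in $J_a$. This gives stationary distributions $\Theta^h_A$, with $\Theta^h_\emptyset=\Theta^h_{s,v}$.

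The value of the profile at a point depends only on the coins along one line of descent. For $k$ points these lines branch at most $k-1$ times, so there is a block $J_a$ within which they do not branch. Given everything except the coins, the joint distribution of the $k$ values is then the same whether or not $a\in A$. Hence
\[\sum_A(-1)^{|A|}[\Theta^h_A]=0,\]
and likewise for $h'$. So it suffices to treat $[\Theta^h_A]-[\Theta^{h'}_A]$ for $A\ne\emptyset$.

Pick $a\in A$. A list for $J_a$ contains no freezing with probability $\theta_0=(1-q)^L$. Change this probability to an arbitrary $\theta\in[0,1]$, keeping the conditional distribution of the other lists. The resulting profiles are still stationary. The difference $Q(\theta)\in\V$ between their marginals for $h$ and for $h'$ is a polynomial of degree at most $k$, since $k$ points use at most $k$ of these lists. Also $Q(0)=0$, since then no line of descent is subdivided after $J_a$. By Lagrange interpolation $Q(\theta_0)=\sum_{j=1}^k\lambda_jQ(j/k)$ with $|\lambda_j|\le C_k\theta_0$. Collecting the positive and the negative terms gives $\Xi$ and $\Xi'$.
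\end{proof}

\subsubsection{Words}

Let $\W$ be the set of finite words in $\{+,-\}$. We see a word $w$ as a path from $0$ in $\Z/N\Z$, with oriented edges $e_1,\dots,e_{|w|}$ and endpoint $z(w)$. Let $\W_x=\{w:z(w)=x\}$, and define a probability on $\W$ by
\[P(w)=\kappa\Big(\frac{1-\kappa}2\Big)^{|w|},\qquad\kappa=1-(1-q)^2\in[q,2q].\]
A function $F$ on $\W_x$ has \emph{degree at most $k$} if, for some function $g$ of sequences of at most $k$ oriented edges,
\[F(w)=\sum_{B\subset\{1,\dots,|w|\},\ |B|\le k}g\big((e_t)_{t\in B}\big).\]
A function on $\W$ has degree at most $k$ if its restriction to each $\W_x$ does. These functions form a finite dimensional space, and they grow polynomially in $|w|$.

A word $w$ determines a path $s_0,\dots,s_r$ of the chain from $(0,0)$ to $(z(w),R)$, with $r=r(w)=(|w|+1)(R+1)-1$. Suppose $r<D/2$, take colors $c_1,\dots,c_r$, and put $v_i=c_1\cdots c_i$. In the construction of $\pi$ consider the event that the successive pieces containing $0$ have types $s_i$ and colors $c_i$, that the first frozen one is in generation $r$, and that the conditions in (a) and (c) hold for all $i<r$. Given this event the distribution of $S$ is the measure $\mu$ with
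\begin{equation}\label{env}
H_i=H_{v_i},\qquad\Gamma^i_{s'}=\frac1D\sum_c\Theta^{D-i-1}_{s',v_ic}.
\end{equation}
The events for different words or colors are disjoint, and each has probability at least $\frac12D^{-r}q((1-q)^2/2)^{|w|}\ge D^{-r}P(w)/4$. So if $\pi^w$ is the average of these measures $\mu$ over the colors,
\begin{equation}\label{sumdom}
\sum_{r(w)<D/2}P(w)\,\pi^w\le4\pi.
\end{equation}

\subsubsection{Sending the scales to infinity}

Extend the limit along a non-principal ultrafilter, from bounded real sequences, to a linear functional on all real sequences. It ignores finitely many terms. Given a function of the scales $(H_v)$, apply this functional to each variable in turn, starting with the largest scale, and call the result $\LIM$.

The operation $\LIM$ is linear, and on bounded functions it lies between the infimum and the supremum. If a function depends on only some of the scales, the others can be omitted, and only the relative order of those which appear matters.

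\begin{lemma}\label{poly}
Let $\Lambda$ be admissible and put $F_D(w)=\LIM\Lambda[\pi^w]$ for $r(w)<D/2$. Along a subsequence of values of $D$, the functions $F_D$ converge pointwise to a function $F$ on $\W$ of degree at most $k$ with $\sum_wP(w)|F(w)|\le4$.
\end{lemma}
\begin{proof}
By \eqref{sumdom}, $|\sum\pm P(w)\Lambda[\pi^w]|\le4$ for all signs and all scales. So $\sum P(w)|F_D(w)|\le4$, and there is a subsequential limit $F$ with the same bound.

Replace the environments in \eqref{env} by
\[\widetilde\Gamma^i_{s'}=\frac1{D-1}\sum_{c\ne c_{i+1}}\Theta^{D/2}_{s',v_ic},\]
and let $\widetilde\mu$ and $\widetilde F_D$ be the resulting measures and function. Omitting one color gives a $1/D$-close entry, and Lemma \ref{trunc} controls the change in the number of generations. By Lemma \ref{lip}, whose constant does not depend on the scales, $\widetilde F_D(w)-F_D(w)\to0$ for each $w$. A finite dimensional space of functions is closed under pointwise limits. So it suffices to show that $\widetilde F_D$ extends to a function of degree at most $k$.

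Write $[\widetilde\mu]=\sum_{\mathbf i}\nu_{\mathbf i}$, where $\mathbf i=(i_1,\dots,i_k)\in\{0,\dots,r\}^k$, and the component of $\nu_{\mathbf i}\in\V$ at $(t_1,\dots,t_k)$ is the distribution of $(S(t_a))_{a\le k}$ restricted to the event that $t_a\in I_{i_a}\setminus I_{i_a+1}$ for all $a$. Let
\[K=\{0,\dots,r\}\cap\bigcup_a\{i_a-1,i_a,i_a+1\}.\]
The \emph{pattern} of $\mathbf i$ is the isomorphism class of the ordered set $K$, with each $i\in K$ labelled by $s_i$, and with marks showing which elements equal $i_1,\dots,i_k,0,r$.

By \eqref{S} and \eqref{f}, $\nu_{\mathbf i}$ depends only on the following scales, with $i<r$ in both cases:
\[H_{v_i}\quad(i\in K),\qquad\quad H_{v_icu}\quad(i\in\{i_1,\dots,i_k\},\ c\ne c_{i+1},\ |u|<D/2).\]
These are distinct variables, and as a function of them $\nu_{\mathbf i}$ is determined by the pattern. Their relative order is determined by the pattern and the colors $c_{i_a+1}$. Indeed, $v_icu$ lies below $v_0,\dots,v_i$, and it lies above or below all the strings starting with $v_{i+1}$ according to whether $c>c_{i+1}$ or $c<c_{i+1}$. Therefore the average of $\LIM\Lambda(\nu_{\mathbf i})$ over the colors is a function $\psi$ of the pattern alone, and
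\[\widetilde F_D(w)=\sum_{\mathbf i}\psi(\text{pattern of }\mathbf i).\]
Setting $\psi=0$ on patterns which have not appeared, this defines $\widetilde F_D$ on all of $\W$.

As $|K|\le3k<R+1$, some value of the clock does not occur in $K$. Consider the terms for which $j$ is the least such value. Deleting from $\{0,\dots,r\}$ the indices with clock $j$ leaves an initial interval, one middle interval for each edge of $w$, and a final interval. The initial and final ones may be empty. The labels on the initial interval are fixed, those on the $t$-th middle interval are determined by $e_t$, and those on the final interval by $z(w)$. No middle interval contains $0$ or $r$.

Each of the $k$ sets whose union is $K$ lies inside one of these intervals. So the sum of the terms in which $K$ meets exactly the middle intervals indexed by $B$ is zero if $|B|>k$, and otherwise depends only on $j$, $z(w)$ and the sequence $(e_t)_{t\in B}$. This is the required form.
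\end{proof}

\subsection{Conclusion by duality}

\begin{proof}[Proof of Proposition \ref{gadget}]
Let $\mathcal E$ be the set of elements of $\V_0$ of the form $[\rho]-[\pi]$, where $\rho$ is a probability with $\rho(E_\delta)\ge1/8$ and $\pi$ is any stationary probability of mean slope at most $\delta$. It is convex. We claim that it contains an element of norm less than $\delta$.

If not, the Hahn--Banach theorem gives a functional $\Lambda$ on $\V_0$ with $|\Lambda|\le\|\cdot\|$ and $\Lambda\ge\delta$ on $\mathcal E$. Extend it linearly to $\V$. Let $F$ be given by Lemma \ref{poly}, and let $\omega$ be the word $+^{N/2}-^{N/2}$. By Proposition \ref{cycle} in the appendix, if $N$ is large in terms of $k$ and $\delta$ then
\[\sum_wP(w)\big(F(\omega w)-F(w)\big)<\delta.\]
The same holds for the sum over some finite set $\W'$ with $P(\W')\ge1/2$, and then with $F_D$ in place of $F$ for some large $D$. So there is a choice of scales for which
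\[\sum_{w\in\W'}P(w)\big(\Lambda[\pi^{\omega w}]-\Lambda[\pi^w]\big)<\delta.\]
With the measure $\pi$ built from these scales, put
\[\rho=\pi+\frac14\sum_{w\in\W'}P(w)(\pi^{\omega w}-\pi^w).\]
By \eqref{sumdom} this is a probability and $[\rho]-[\pi]\in\V_0$. By \eqref{sumdom} and \eqref{exc}, $\rho(E_\delta)\ge1/8$. So $[\rho]-[\pi]\in\mathcal E$, but $\Lambda([\rho]-[\pi])<\delta/4$. This contradiction proves the claim.

We thus have $\rho,\pi$ as in the definition of $\mathcal E$ with $[\rho]-[\pi]=[\sigma]$, where $|\sigma|\le\delta\pi'$ for a stationary probability $\pi'$. The positive measures
\[\frac{\rho+(\delta\pi'-\sigma)}{1+\delta}\qquad\text{and}\qquad\frac{\pi+\delta\pi'}{1+\delta}\]
have the same marginals, so both are probabilities. The first gives mass at least $1/16$ to $E_\delta$, and the second is stationary with mean slope at most $2\delta$.
\end{proof}

\appendix

\section{Polynomials of a random walk on a cycle}

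We keep the notation $\W,\W_x,P,\kappa$ and $\omega=+^{N/2}-^{N/2}$, and let $W$ be a random word with distribution $P$. Here $N$ is large and $\kappa\asymp N^{-2}$. Constants may depend on $\delta$, the degree and the exponent $p$, but not on $N$.

\begin{proposition}\label{cycle}
If $F$ has degree at most $k$ then $|\E F(\omega W)-\E F(W)|\le CN^{-1/2}\,\E|F(W)|$.
\end{proposition}

Let $\P_x$, $\E_x$ and $\|\cdot\|_{p,x}$ refer to $W$ conditioned on $z(W)=x$, and let $W_t$ be the prefix of $W$ of length $t\le|W|$. The function $h(x)=P(\W_x)$ is even and satisfies $h(x)=\frac{1-\kappa}2(h(x-1)+h(x+1))$ for $x\ne0$. So for $0\le x\le N$ it is proportional to $\cosh(\gamma(x-N/2))$, where $\cosh\gamma=1/(1-\kappa)$. Hence $h\asymp1/N$ and $h(x+1)/h(x)=1+O(1/N)$.

Under $\P_x$ the walk $z(W_t)$ is therefore a Markov chain which steps each way with probability $\frac12+O(1/N)$, and which can stop only at $x$. A word $w\in\W_y$ is a prefix of $W$ with probability $\P_y(w)h(y)h(x-y)/(\kappa h(x))$. So for $\Psi\ge0$
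\begin{equation}\label{green}
\E_x\sum_{t:\,z(W_t)=y}\Psi(W_t)\asymp N\,\E_y\Psi(W).
\end{equation}
The number $L_y$ of visits to $y$, given that it is positive, is geometric with mean $h(0)/\kappa\asymp N$. Thus $\|L_y\|_{p,x}\le CN$.

For $F$ of degree at most $k$ on $\W_x$, put $G(w)=\E_{x-z(w)}F(wW)$. Define $\Delta_\pm(w)=G(w\pm)-G(w)$ on $\W$, and $\Delta_0=F-G$ on $\W_x$. For a fixed continuation $v$, the function $w\mapsto F(wv)$ has degree at most $k$, and its terms involving $k$ edges of $w$ do not depend on $v$. So $G$ has degree at most $k$, while $\Delta_\pm$ and $\Delta_0$ have degree at most $k-1$. Under $\P_x$,
\begin{equation}\label{mart}
F(W)=G(\emptyset)+\sum_{t<|W|}\Delta_{\varepsilon_{t+1}}(W_t)+\Delta_0(W)
\end{equation}
is the martingale decomposition of $F(W)$, where $\varepsilon_t$ is the $t$-th letter. Orthogonality and \eqref{green} give
\begin{equation}\label{orth}
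G(\emptyset)^2+N\sum_{y,\pm}\|\Delta_\pm\|_{2,y}^2+\|\Delta_0\|_{2,x}^2\le C\|F\|_{2,x}^2.
\end{equation}

\begin{lemma}\label{hyper}
For $p\ge2$ and $F$ of degree at most $k$ on $\W_x$, one has $\|F\|_{p,x}\le C\|F\|_{2,x}$. Consequently $\|F\|_{2,x}\le C\|F\|_{1,x}$.
\end{lemma}
\begin{proof}
We use induction on $k$, for all $p$ and $x$ at once. For $k=0$ the function is constant. Let $Q_{y,\pm}=\sum_{t:z(W_t)=y}\Delta_\pm(W_t)^2$. By the H\"older and Cauchy--Schwarz inequalities, \eqref{green} and the induction hypothesis,
\[\E_xQ_{y,\pm}^{p/2}\le\big(\E_xL_y^{p-1}\big)^{1/2}\Big(\E_x\sum_{t:z(W_t)=y}|\Delta_\pm(W_t)|^{2p}\Big)^{1/2}\le CN^{p/2}\|\Delta_\pm\|_{2,y}^p.\]
Burkholder's inequality \cite{Bur} bounds the $L^p$ norm of a martingale by a constant times that of its square function. Applied to \eqref{mart} it gives
\[\|F\|_{p,x}^2\le C\Big(G(\emptyset)^2+\sum_{y,\pm}\|Q_{y,\pm}\|_{p/2,x}+\|\Delta_0\|_{p,x}^2\Big)\le C\|F\|_{2,x}^2,\]
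by the induction hypothesis and \eqref{orth}. The last claim follows from the case $p=4$ and $\|F\|_2\le\|F\|_1^{1/3}\|F\|_4^{2/3}$.
\end{proof}

Let $m=N/2$. For $0\le x\le m$ consider the two words $\alpha_x=+^x$ and $\omega_x=+^m-^{m-x}$ in $\W_x$.

\begin{lemma}\label{straight}
For $0\le x\le m$ and $F$ of degree at most $k$ on $\W_x$,
\[|F(\alpha_x)|\le C\|F\|_{2,x},\qquad|F(\omega_x)-F(\alpha_x)|\le CN^{-1/2}\|F\|_{2,x}.\]
\end{lemma}
\begin{proof}
We use induction on $k$ again, the case $k=0$ being clear. Suppose $\|F\|_{2,x}=1$. By \eqref{orth} and the Cauchy--Schwarz inequality, each $\|\Delta_\pm\|_{2,y}$ is at most $CN^{-1/2}$ and their sum over $y$ is at most $C$. The first bound then follows from the induction hypothesis and
\[F(\alpha_x)=G(\emptyset)+\sum_{0\le y<x}\Delta_+(\alpha_y)+\Delta_0(\alpha_x).\]

For the second we may assume $x<m$. Then
\[F(\omega_x)-F(\alpha_x)=\sum_{y=x}^{m-1}\Delta_+(\alpha_y)+\sum_{y=x+1}^m\Delta_-(\omega_y)+\Delta_0(\omega_x)-\Delta_0(\alpha_x).\]
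By the induction hypothesis we can replace every $\omega_y$ on the right by $\alpha_y$, with total error $O(N^{-1/2})$. What remains is
\[\Delta_+(\alpha_x)+\Delta_-(\alpha_m)+\sum_{x<y<m}(\Delta_++\Delta_-)(\alpha_y).\]
The first two terms are $O(N^{-1/2})$. At $y\ne x$ the walk cannot stop, so the martingale property reads $p_+\Delta_++p_-\Delta_-=0$ with $p_\pm=\frac12+O(1/N)$. Thus $|\Delta_++\Delta_-|\le C|\Delta_+|/N$ there, and the last sum is $O(1/N)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cycle}]
Fix $x$ and let $G$ be associated with the restriction of $F$ to $\W_x$. Lemmas \ref{straight} and \ref{hyper}, applied to $G$ on $\W_0$, give
\[|\E_xF(\omega W)-\E_xF(W)|=|G(\omega_0)-G(\alpha_0)|\le CN^{-1/2}\|G\|_{1,0}.\]
Since $G(w)$ is the expectation of $F(W)$ under $\P_x$ given that $w$ is a prefix, \eqref{green} and Lemma \ref{hyper} give
\[\|G\|_{1,0}\le\frac CN\E_x\big(L_0|F(W)|\big)\le C\|F\|_{2,x}\le C\|F\|_{1,x}.\]
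Multiply by $h(x)$ and sum over $x$.
\end{proof}

\end{document}
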